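\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}

\title{\bf Lower Bounds on the Field Size of MR Codes\\ with Few Local Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A local code splits its $n$ coordinates into $g$ groups, protects each group by local parities, and adds $h$ heavy parities that involve all coordinates. It is maximally recoverable (MR) if it corrects every erasure pattern that this layout allows. Storage systems use few groups and one or two local parities per group. In this regime the known MR codes need fields of size $n^{\Omega(h)}$. The published lower bounds for one local parity do not exceed $n^2$, and for two groups they are only linear.

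We prove that the exponent must grow at least linearly with the number of groups. For every fixed $g\geq2$, the field has size at least $n^{(g+1)/2-o(1)}$ with one local parity per group, and at least $n^{g-o(1)}$ with two or more. This holds for every $h$ between a power of $\log n$ and half the locality. We also show that any constant $h\geq3$ forces a field of size $\Omega(n^{4/3})$, already for two groups. This settles the cases in which Gopi, Guruswami and Yekhanin left open whether a linear field size suffices for growing locality.
\end{abstract}

\section{Introduction}

Take $k$ data symbols from $\F_q$ and append $h$ heavy parities, each a linear combination of all the data. Split the $k+h$ symbols into $g$ groups of size $r$, and extend each group by $a$ local parities. The result is a local code of length $n=g(r+a)$. A group that loses at most $a$ symbols repairs itself, and the heavy parities handle larger failures. The code is \emph{maximally recoverable} (MR), or \emph{partial MDS}, if it corrects $a$ erasures in every group together with any $h$ further erasures \cite{CHL,BHH,GHJY}.

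The cost of encoding and decoding depends on $q$, and the central question about MR codes is how small $q$ can be. The case of a constant number of groups with $a=1$ or $a=2$ is of particular interest, because deployed codes have this shape \cite{HSX,BG}.

For $a=1$, Hu and Yekhanin \cite{HY} constructed MR codes with $q=O(n)^{\lfloor(1-1/g)h\rfloor+g-1}$, and with $q=O(n)^{h/2}$ when $g=2$ and $4\mid h$. They noted that linearized constructions cannot beat the exponent $h/2$, and they called for new techniques. Dhar and Gopi \cite{DG} extended their construction to all $a$. Constructions from skew polynomials give $q=O(\max\{g,r+a\})^{\min\{h,r\}}$ \cite{MK,CMST,GG}. A linear field size is known for $h\leq2$ \cite{BHH,GGY}.

Much less is known about lower bounds. For constant $a$ and $h\geq 2$, Gopi, Guruswami and Yekhanin \cite{GGY} proved
\begin{equation}\label{eq:ggy}
q=\Omega(n\,r^{\alpha}),\qquad \alpha=\frac{\min\{a,\;h-2\lceil h/g\rceil\}}{\lceil h/g\rceil},
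\end{equation}
and this remains the best published bound \cite{DG,BG}. It never exceeds $n^{a+1}$, however large $g$ and $h$ are. So it leaves room for codes with the parameters of \cite{HY} over fields of quadratic size. For $g=2$ it does not exclude a linear field size.

\subsection{Our results}

We prove two lower bounds, both valid in every characteristic. Here we state them for fixed $g\geq2$ and $a\geq1$, with $n$ growing.

\begin{itemize}
\item For every constant $h\geq3$, MR codes need $q=\Omega(n^{4/3})$ (Theorem~\ref{thm:three}). This covers $g=2$ and $(g,h,a)=(3,4,1)$, the two cases singled out as open in \cite{GGY}. Thus a linear field size is possible exactly when $h\leq2$.

\item Our main result (Theorem~\ref{thm:main}) is that there is a constant $C_g$ such that, for $(\log n)^{C_g}\leq h\leq r/2$,
\[
q\geq n^{(g+1)/2-o(1)}\quad\text{if }a=1,\qquad\qquad q\geq n^{g-o(1)}\quad\text{if }a\geq2.
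\]
So the exponent is not bounded by any function of $a$. Even with a single parity per group, no one polynomial bounds the field size for all constant $g$.
\end{itemize}

The proof of (\ref{eq:ggy}) counts the vectors that a single group can produce, and there are only about $r^{a+1}$ of them. We use the groups one after another. Random erasures in one group turn the columns of the next group into random vectors, and the entropy of these vectors grows from group to group.

Our bounds do not match the constructions. We do not decide whether a fixed $g$ admits a polynomial field size for all $h$. We also do not obtain an unbounded exponent when $a$ is fixed and $h$ is constant.

\section{Preliminaries}

Logarithms are to base $2$. Throughout, $g=(k+h)/r\geq2$, and $N=r+a$ is the size of a group.

\begin{definition}[local and MR codes, \cite{GHJY,GGY}]
A {\em $(k,r,h)$-local code with $a$ local parities} is a linear $[gN,k]$ code over $\F_q$ with a parity check matrix
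\[
H=\left[\begin{array}{ccc}
A_1 & & \\
 & \ddots & \\
 & & A_g\\
\hline
B_1 & \cdots & B_g
\end{array}\right],
\]
where $A_i\in\F_q^{a\times N}$, $B_i\in\F_q^{h\times N}$, and any $a$ columns of $A_i$ are linearly independent. The code is {\em MR} if any $a$ columns of $H$ from each group, together with any $h$ further columns, are linearly independent.
\end{definition}

We write $d_{i,x}$ and $v_{i,x}$ for the columns of $A_i$ and $B_i$, and call $x\in[N]$ a \emph{label}. When $a=1$ we scale the columns so that all $d_{i,x}=1$, which is the setting of \cite{HY}. For $E\subseteq[N]$ with $|E|\geq a$, put
\[
U_i(E)=\Big\{\sum_{x\in E}\lambda_xv_{i,x}\;:\;\sum_{x\in E}\lambda_xd_{i,x}=0\Big\}\subseteq\F_q^h .
\]
The coefficient vectors here form a space of dimension $|E|-a$. Hence the code is MR iff
\begin{equation}\label{eq:mr}
\dim\sum_{i}U_i(E_i)=\sum_i(|E_i|-a)\qquad\text{whenever the right side is at most }h.
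\end{equation}
If $a\geq2$, puncturing one coordinate in each group gives an MR code with the same $k,r,h$ and with $a-1$ local parities. So a lower bound for one value of $a$ holds for all larger values.

The following lemma uses up surplus heavy parities while sparing $s-\frac12$ groups.

\begin{lemma}\label{lem:start}
Consider an MR code with $k\geq(s-\frac12)r$ for an integer $s\geq2$, and let $w\leq\min\{h,r/2\}$. There are a set $E_0\subseteq[N]$ with $a\leq|E_0|\leq N-r/2$ and a linear surjection $\pi:\F_q^h\to\F_q^w$ such that
\[
\dim\Big(\pi U_1(E_0\cup E)+\sum_{i=2}^s\pi U_i(E_i)\Big)=|E|+\sum_{i=2}^s(|E_i|-a)
\]
whenever $E\cap E_0=\emptyset$ and the right side is at most $w$.
\end{lemma}

\begin{proof}
We have $s\leq g$ and $h=gr-k\leq(g-s)r+r/2$. So we can choose $E_0$ with $0\leq|E_0|-a\leq r/2$, and sets $E_i$ for $i>s$, such that $(|E_0|-a)+\sum_{i>s}(|E_i|-a)=h-w$. Let $\pi$ have kernel $U_1(E_0)+\sum_{i>s}U_i(E_i)$, and apply (\ref{eq:mr}).
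\end{proof}

\begin{definition}[arc]
A sequence of vectors in $\F_q^d$ is an {\em arc} if any $d$ or fewer of its terms are linearly independent.
\end{definition}

We write $\Ent$ for entropy and $\Inf$ for mutual information. We often use $\Ent(X\mid Y,Z)\geq\Ent(X\mid Y)-\Ent(Z)$. If $u_1,u_2,\ldots$ are exchangeable given $Z$, then $\Ent(u_{j+1}\mid u_1,\ldots,u_j,Z)$ is nonincreasing in $j$. For random variables $u$ and $V$, the random number $p(u\mid V)$ is the conditional probability of the realized value of $u$ given the realized value of $V$.

\section{The superlinear bound for $h\geq3$}

\begin{theorem}\label{thm:three}
An MR code with $h\geq3$, $r\geq6$ and $k\geq3r/2$ satisfies $(q+1)^3\geq\binom{r+1}{2}\binom{\lceil r/2\rceil}{2}$. In particular, $q=\Omega(r^{4/3})$.
\end{theorem}

\begin{proof}
Assume $a=1$, apply Lemma~\ref{lem:start} with $s=2$ and $w=3$, and work in the projective plane of $\F_q^3$. The points $\pi U_1(E_0\cup\{x\})$ with $x\notin E_0$ have no three on a line. So they span a set $\mathcal L$ of at least $\binom{\lceil r/2\rceil}{2}$ lines. Any four of the vectors $\pi v_{2,x}$ are affinely independent. So their differences give a set $\mathcal P$ of $\binom{r+1}2$ distinct points. By the lemma with $|E|=|E_2|=2$, no point of $\mathcal P$ lies on a line of $\mathcal L$.

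We finish with the classical bound on non-incident sets (see \cite{Hae}). Let $n_\lambda$ be the number of points of $\mathcal P$ on the line $\lambda$. Over all $q^2+q+1$ lines, $\sum n_\lambda=(q+1)|\mathcal P|$ and $\sum n_\lambda^2=q|\mathcal P|+|\mathcal P|^2$. Thus the mean $\bar n$ is at least $|\mathcal P|/(q+1)$, and $\sum(n_\lambda-\bar n)^2\leq q|\mathcal P|$. Each line of $\mathcal L$ contributes $\bar n^2$ to the last sum, so $|\mathcal P||\mathcal L|\leq(q+1)^3$.
\end{proof}

\section{The general lower bound for MR codes}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $s\geq2$ and $r\geq4$ be integers, and put $\Lambda=(\log r)^{C^s}$. Every MR $(k,r,h)$-local code over $\F_q$ with $\min\{r,h\}\geq\Lambda$ and $k\geq(s-\frac12)r$ satisfies
\[
q\geq r^{(s+1)/2}/\Lambda\quad\text{if }a=1,\qquad\qquad q\geq r^{s}/\Lambda\quad\text{if }a\geq2.
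\]
\end{theorem}

When $h\leq r/2$ we can take $s=g$.

\begin{corollary}
Fix $g\geq2$ and $a\geq1$, and let $(\log n)^{C^g}\leq h\leq r/2$. MR codes with $g$ groups need $q\geq n^{(g+1)/2-o(1)}$. If $a\geq2$, they need $q\geq n^{g-o(1)}$.
\end{corollary}

One can also take $s=g=\lfloor c\log\log r\rfloor$ for a small constant $c$, and $h=\lceil\Lambda\rceil$. This gives $q\geq n^{\Omega(\log\log n)}$ for codes with $a=1$ and only $n^{o(1)}$ redundant symbols.

We describe the idea of the proof. Erasing a set $E$ in group $i$ amounts to taking the quotient of $\F_q^h$ by $U_i(E)$, and the later groups still satisfy (\ref{eq:mr}) in the quotient. Suppose that $E$ is random, and that the quotient map carries $\kappa$ bits of entropy per dimension. The images of the columns of the next group determine this map, so each of them carries about $\kappa$ bits. A column with a random label carries more. It gains about $\log r$ bits when $a=2$, and about $\frac12\log r$ bits when $a=1$.

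Next we erase random columns of that group. We show that they can almost be recovered from their span, so the new quotient map inherits their entropy and the process repeats. The same argument shows that a column never carries much more than $\log q$ bits. The local parities are essential here, because they fix the scaling of each column. For a Reed--Solomon code the entropy would go into scalar factors, which a span does not see.

Several ingredients have precedents. Conditioning on a few samples to make further samples nearly independent is the pinning method of \cite{Mon,RT}. Lemma~\ref{lem:span} is in the spirit of the container theorems for arcs \cite{RW,CLNZ}, and its planting step resembles \cite{MNSZ}. Lemma~\ref{lem:views} is a Moore-type bound, related to the lower bound for two-query locally decodable codes \cite{GKST}. We apply it one coordinate at a time, as in the fibring argument of \cite{GGMT}.

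\section{Proofs for the general lower bound}

We may assume that $a\in\{1,2\}$ and $q\leq r^s$. Put
\[
\ell=\lceil s\log r\rceil,\qquad w_s=2\ell^4,\qquad w_{i-1}=w_i^{50}\quad(2\leq i\leq s).
\]
Then $\log q\leq\ell$ and $\log N\leq\ell$. For $w\geq w_s$, the space $\F_q^{a+w}$ has at most $2^{w^2}$ elements. Since $r\geq\Lambda\geq2^{C^s}$, we have $s\leq\log r$ and $w_s\leq(\log r)^{10}$. By taking $C$ large we may therefore assume that $\ell$ exceeds any given absolute constant, and that
\begin{equation}\label{eq:size}
\min\{r,h\}\geq\Lambda\geq w_1^{30}.
\end{equation}

Let $2\leq i\leq s$ and $w\leq w_1$. A linear surjection $\pi:\F_q^h\to\F_q^w$ is \emph{$i$-admissible} if
\[
\dim\sum_{j=i}^s\pi U_j(E_j)=\sum_{j=i}^s(|E_j|-a)\qquad\text{whenever the right side is at most }w.
\]
With $i$ understood, write $c_\pi(x)=(d_{i,x},\pi v_{i,x})\in\F_q^{a+w}$. We record three facts about an $i$-admissible $\pi$.
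\begin{itemize}
\item[(F1)] The vectors $c_\pi(x)$, $x\in[N]$, form an arc.
\item[(F2)] Let $i<s$ and $|E|=a+w-w'$. The span of $\{c_\pi(x):x\in E\}$ meets $0\oplus\F_q^w$ in $0\oplus\pi U_i(E)$, which has dimension $w-w'$. If $\rho:\F_q^w\to\F_q^{w'}$ has kernel $\pi U_i(E)$, then $\rho\pi$ is $(i+1)$-admissible.
\item[(F3)] If $c_\pi(x)$ and $c_{\pi'}(x')$ are proportional, then they are equal.
\end{itemize}
The first two follow directly from the definition. The third holds because $d_{i,x}=1$ when $a=1$, and the $d_{i,x}$ are pairwise independent when $a=2$.

The proof alternates between two properties of random linear maps.

\begin{definition}[spread maps]
Let $\pi:\F_q^h\to\F_q^{w_i}$ be a random $i$-admissible map, and let $x_1,x_2,\ldots$ be uniform labels, independent of each other and of $\pi$. We say that $\pi$ is {\em $\kappa$-spread on group $i$} if
\[
\Ent\big(c_\pi(x_{P+1})\mid c_\pi(x_1),\ldots,c_\pi(x_P)\big)\geq\kappa,\qquad\text{where }P=w_i^{42}.
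\]
\end{definition}

\begin{definition}[rich pairs]
Let $\pi:\F_q^h\to\F_q^{w_{i-1}}$ and $\rho:\F_q^{w_{i-1}}\to\F_q^{w_i}$ be jointly random linear maps such that $\pi$ and $\rho\pi$ are always $i$-admissible. The pair $(\pi,\rho)$ is {\em $\kappa$-rich for group $i$} if
\[
\Ent\big(\rho\mid(\pi v_{i,x})_{x\in T}\big)\geq\kappa\,w_{i-1}\qquad\text{for every }T\subseteq[N]\text{ with }|T|\leq\ell w_{i-1}.
\]
\end{definition}

\subsection{From rich pairs to spread maps}

The first lemma says that if a random point of an arc is a difference of two vectors of small entropy, then one of the two reveals almost $\log N$ bits about it.

\begin{lemma}\label{lem:views}
Let $\Omega$ be a random $N$-element subset of a finite vector space, such that any $2m$ or fewer of its points are affinely independent. Put $\mu(y)=\Pr[y\in\Omega]/N$. Let $V,V'$ be random variables, and let $u=z'-z$, where the vectors $z$ and $z'$ are functions of $V$ and $V'$ respectively. Then
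\[
\Pr\Big[\max\{p(u\mid V),\,p(u\mid V')\}\leq\frac{N}{m^2}\,\mu(u)\Big]\leq\frac{6+\Ent(z)+\Ent(z')}{m}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event on the left, and let $\nu,\nu'$ be the laws of $z,z'$. Call a value of $z$ or $z'$ \emph{popular} if its probability is at least $2^{-m}$. By Markov's inequality, both $z$ and $z'$ are popular except with probability $(\Ent(z)+\Ent(z'))/m$.

For a fixed $\Omega$, form a bipartite graph whose sides are the popular values $y$ of $z$ and $y'$ of $z'$. Join $y$ to $y'$ by an edge of color $y'-y$ if $y'-y\in\Omega$. Each side has at most $2^m$ vertices, and the edges at a vertex have distinct colors.

We claim that every nonempty subgraph has a vertex of degree at most $3m$. Otherwise some vertex starts more than $(2m)^m$ walks of length $m$ that repeat no color. If two such walks have the same endpoint, the alternating sums of their colors agree. This is an affine relation among at most $2m$ points of $\Omega$, so the two walks use the same set of colors. Hence each endpoint is reached at most $m!$ times. This gives more than $2^m$ endpoints on one side, a contradiction.

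Removing vertices of degree at most $3m$ one at a time, we see that the sum of $\min\{\nu(y),\nu'(y')\}$ over all edges is at most $6m$. On the other hand, by conditioning on $V$ or on $V'$ we get
\[
\Pr[\mathcal E,\ z=y,\ z'=y']\leq\min\{\nu(y),\nu'(y')\}\cdot\frac{\Pr[y'-y\in\Omega]}{m^2}.
\]
The sum of the right side over popular $y,y'$ is at most $6m/m^2$.
\end{proof}

\begin{theorem}\label{thm:gain}
Let $1\leq\kappa\leq\ell$. If $(\pi,\rho)$ is $\kappa$-rich for group $i$, then $\rho\pi$ is $\big(\kappa+\frac a2\log r-2\log w_i\big)$-spread on group $i$.
\end{theorem}

\begin{proof}
Write $w=w_{i-1}$, $w'=w_i$ and $X(x)=\rho\pi v_{i,x}$. Let $G$ be the tuple of the first $(w')^{42}$ samples in the definition of a spread map, so $\Ent(G)\leq(w')^{44}\leq w/2$. We must bound $\beta=\Ent(c_{\rho\pi}(x)\mid G)$ from below, where $x$ is a fresh uniform label.

\textit{\textbf{Two local parities:}} Let $T$ be a uniform tuple of $w+2$ distinct labels, independent of $(\pi,\rho,G)$. Let $O$ consist of $G$, $T$ and $(\pi v_{i,x})_{x\in T}$. By richness, $\Ent(\rho\mid O)\geq(\kappa-1)w$. By (F1) the vectors $c_\pi(x)$, $x\in T$, form a basis, so $O$ and $(X(x))_{x\in T}$ determine $\rho$. Therefore
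\[
(w+2)\,\Ent(X(x)\mid x,G)\geq(\kappa-1)w.
\]
Since $d_{i,x}$ determines $x$, we get $\beta=\log N+\Ent(X(x)\mid x,G)\geq\log N+\kappa-2$.

\textit{\textbf{One local parity:}} Now a column need not reveal its label, and $\beta=\Ent(X(x)\mid G)$. We may assume $\beta\leq2\ell$. Put $m=w'/2\geq\ell^4$ and $L=w/2$. Let $\mu_G$ be the law of $X(x)$ given $G$. By (F1), any $w'+1$ of the points $X(1),\ldots,X(N)$ are affinely independent. So $\mu_G$ has the form required in Lemma~\ref{lem:views}.

Choose a label $x_0$ and tuples $T_0,T_1,\ldots,T_\ell$ of $L$ labels each, uniformly subject to all these labels being distinct, and independently of $(\pi,\rho,G)$. Let $O$ consist of $G$, the chosen labels, their vectors $\pi v_{i,x}$, and $X(x_0)$. There are at most $\ell w$ labels, and $\Ent(X(x_0))\leq w/2$. Hence
\begin{equation}\label{eq:basic}
\Ent(\rho\mid O)\geq2L(\kappa-1),\qquad\Ent(X(T_b)\mid O)\leq L\beta\quad\text{for all }b.
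\end{equation}
Write $X(T_0)=(u_1,\ldots,u_L)$. Given $G$, each $u_j$ has law $\mu_G$. For $j\in[L]$ and $b\in[\ell]$ define
\[
V_{j,b}=\big(O,\,X(T_b),\,u_1,\ldots,u_{j-1}\big),\qquad
\mathcal E_{j,b}=\Big\{p(u_j\mid V_{j,b})\leq\frac N{m^2}\,\mu_G(u_j)\Big\}.
\]

\begin{claim}\label{cl:upper}
For every $b\in[\ell]$, $\frac1L\sum_j\Inf(u_j;V_{j,b}\mid G)\leq2(\beta-\kappa+1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:upper}]
The $w+1$ vectors $\pi v_{i,x}$ with labels in $x_0,T_0,T_b$ are affinely independent. So $O$, $X(T_0)$ and $X(T_b)$ determine $\rho$. By the chain rule and (\ref{eq:basic}),
\[
\sum_j\Inf(u_j;V_{j,b}\mid G)=L\beta-\Ent(X(T_0),X(T_b)\mid O)+\Ent(X(T_b)\mid O)\leq2L\beta-2L(\kappa-1).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:lower}
For some $b\in[\ell]$, $\frac1L\sum_j\Inf(u_j;V_{j,b}\mid G)\geq\log(N/m^2)-3$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:lower}]
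Fix distinct $b,b'\in[\ell]$. Each $\pi v_{i,x}$ with $x\in T_0$ is an affine combination of those with labels in $x_0,T_b,T_{b'}$, and $O$ determines the coefficients. Applying $\rho$ gives $u_j=z'_j-z_j$, where $z_j$ is a function of $(O,X(T_b))$ and $z'_j$ is a function of $(O,X(T_{b'}))$.

Let $S_j=(O,z_1,z_1',\ldots,z_{j-1},z'_{j-1})$. Each of $V_{j,b}$ and $V_{j,b'}$ determines $S_j$, and $S_j$ determines $G$. So we may apply Lemma~\ref{lem:views} conditionally on $S_j$, which gives
\[
\Pr[\mathcal E_{j,b}\cap\mathcal E_{j,b'}]\leq\frac{6+\Ent(z_j\mid S_j)+\Ent(z_j'\mid S_j)}{m}.
\]
By (\ref{eq:basic}), $\sum_j\Ent(z_j\mid S_j)\leq\Ent(z_1,\ldots,z_L\mid O)\leq L\beta$, and likewise for the $z'_j$. Thus the average of the last display over $j$ is at most $(6+2\beta)/m\leq5/\ell^3$.

By inclusion--exclusion, the average over $j$ of $\sum_b\Pr[\mathcal E_{j,b}]$ is at most $1+\binom\ell2\cdot5/\ell^3\leq2$. Choose $b$ with $\frac1L\sum_j\Pr[\mathcal E_{j,b}]\leq2/\ell$. Put $R=p(u_j\mid V_{j,b})/\mu_G(u_j)$. Since $\E[1/R]\leq1$, the negative part of $\log R$ has expectation at most $1$. Therefore
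\[
\Inf(u_j;V_{j,b}\mid G)=\E\log R\geq(1-\Pr[\mathcal E_{j,b}])\log(N/m^2)-1 .
\]
Average over $j$ and use $\log N\leq\ell$.
\end{proof}

The two claims give $\beta\geq\kappa+\frac12\log N-\log m-\frac52$. This proves Theorem~\ref{thm:gain}.
\end{proof}

\subsection{From spread maps to rich pairs}

The next lemma concerns a set whose small random samples are arcs. The set itself may be far larger than the samples. We show that a hyperplane spanned by random members still contains few members.

\begin{lemma}\label{lem:span}
Let $d\geq(\log q)^4$ be larger than a suitable absolute constant. Let $Y$ be a set of $K$ pairwise non-proportional nonzero vectors in $\F_q^d$. Suppose that $d^3$ independent uniform elements of $Y$ form an arc with probability at least $1-d^{-6}$. Then for uniform $b\in Y^{d-1}$,
\[
\E\log|Y\cap\spn b|\leq3\log d,\qquad\text{and}\qquad\log K\leq\log q+5\log d.
\]
\end{lemma}

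\begin{proof}
Put $M=|Y\cap\spn b|$, $D=\E\log M$, $\Theta=(q+1)d$ and $L=\lceil\log(\Theta d)\rceil$. Note that $L\leq d^{1/3}$ and $\log K\leq d^2$. Let $\mathcal I$ be the event that $b$ is linearly independent.

Any $d-2$ independent vectors lie in exactly $q+1$ hyperplanes. Conditioning on all terms of $b$ but one, we get
\begin{equation}\label{eq:light}
\Pr[\mathcal I,\ M\leq K/\Theta]\leq(q+1)/\Theta=1/d.
\end{equation}
So $M>K/\Theta$ with probability at least $1-2/d$, and
\begin{equation}\label{eq:K}
\log K\leq\log\Theta+\frac{D}{1-2/d}.
\end{equation}
It therefore suffices to prove $D\leq3\log d$.

On $\mathcal I$, choose $y$ uniformly from $Y\cap\spn b$. Let $\lambda(b,y)$ be the number of nonzero coefficients in the expansion of $y$ in terms of $b$.

\begin{claim}\label{cl:short}
$\Pr[\mathcal I,\ \lambda(b,y)\geq L]\leq3/d$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:short}]
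On $\mathcal I$, append $d$ independent uniform elements to $(b,y)$. This gives a sequence in $Y^{2d}$, and each possible outcome has probability $K^{-(2d-1)}/M$. Let $\Gamma\subseteq[d]$ consist of the position of $y$ and the positions used in its expansion. The terms in $\Gamma$ are dependent.

Fix $j\in[d]$. If $j\in\Gamma$, the first $d$ terms other than the $j$-th span the same hyperplane as $b$. So the other $2d-1$ terms determine $M$ and leave at most $M$ options for the $j$-th term. Hence the probability that $j\in\Gamma$ and the other terms take prescribed values is at most $K^{-(2d-1)}$. By the hypothesis and a union bound over $j$, except with probability $d^{-5}$, deleting any one position of $\Gamma$ leaves an arc.

Call a sequence in $Y^{2d}$ \emph{critical} if it has a dependent set $\Gamma$ of at most $d$ positions with this last property. Every dependent set of at most $d$ positions then contains $\Gamma$, so $\Gamma$ is unique. By symmetry, among the critical sequences with $|\Gamma|=t$, the fraction with $\Gamma\subseteq[d]$ is $\binom dt/\binom{2d}t\leq2^{-t}$. So at most $2^{-L}K^{2d}$ sequences are critical with $\Gamma\subseteq[d]$ and $|\Gamma|\geq L$. Each of them with $M>K/\Theta$ has probability at most $\Theta K^{-2d}$. With (\ref{eq:light}), the probability in the claim is at most $d^{-5}+1/d+\Theta2^{-L}\leq3/d$.
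\end{proof}

Let $\mathcal S$ be the event that $\mathcal I$ holds and $2\leq\lambda(b,y)<L$. Given an independent $b$, the case $\lambda(b,y)=1$ has probability $(d-1)/M$, and $\frac{d-1}M\log M\leq\log d$. Hence
\begin{equation}\label{eq:S}
\E[\one_{\mathcal S}\log M]\geq D-\log d-\frac4d\log K.
\end{equation}

We now define a random walk on $Y$. For $Q\in Y^{d-2}$, a \emph{$Q$-step} moves from $u$ to $u'\neq u$ only if $(u,Q)$ and $(u',Q)$ are bases of the same hyperplane and $\lambda=\lambda((u,Q),u')$ is less than $L$. Such a move has probability $1/(M\lambda)$, where $M$ counts the elements of $Y$ in that hyperplane. With the remaining probability the walk stays at $u$. The rule is symmetric in $u$ and $u'$, so every $Q$-step preserves the uniform distribution.

Let $\tau=d^2$. Choose $u_0\in Y$ and $Q_1,\ldots,Q_\tau\in Y^{d-2}$ uniformly and independently, and obtain $u_t$ from $u_{t-1}$ by a $Q_t$-step. Each $u_t$ is uniform and independent of $(Q_1,\ldots,Q_\tau)$. In particular, $(u_{t-1},Q_t)$ is distributed as $b$. Put
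\[
Z=\Ent(u_0,\ldots,u_\tau\mid Q_1,\ldots,Q_\tau).
\]
A move from the first term of $b$ to $y$ is allowed exactly when $2\leq\lambda(b,y)<L$ and the expansion of $y$ uses that term. We may average over which of the $d-1$ terms comes first, and each $y$ is then counted $\lambda(b,y)$ times. So each step moves with probability $\Pr[\mathcal S]/(d-1)$. Since each move has probability at most $1/M$, the same averaging gives
\begin{equation}\label{eq:Zlow}
Z\geq\frac{\tau}{d-1}\,\E[\one_{\mathcal S}\log M].
\end{equation}

\begin{claim}\label{cl:walk}
$\displaystyle Z\leq3+2\log K+\frac{\tau}{d-1}\Big(\log d+2+\frac{3L}{d}\log K\Big)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:walk}]
We describe the walk to someone who knows the $Q_t$. First say whether $(u_t,Q_{t+1},\ldots,Q_\tau)$ is an arc for all $t<\tau$. This fails with probability at most $d^{-4}$, and in that case we list the whole walk. This part has entropy at most $3$.

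Next give the set of times at which the walk moves. Its entropy is at most $\tau(\log d+2)/(d-1)$. Finally, put $R=\lfloor d/(2L)\rfloor\geq d/(3L)$, and list $u_0$, $u_\tau$ and the position after every $R$-th move. The expected number of listed positions is at most $2+\tau/((d-1)R)$, and each costs $\log K$.

It remains to check that this determines the walk when the arc condition holds. Let $u_t,u_{t'}$ be consecutive listed positions. A move at time $j$ multiplies the current vector by a nonzero scalar and adds a combination of at most $L-2$ terms of $Q_j$. So $u_{t'}$ is a combination of at most $d/2$ terms of the arc $(u_t,Q_{t+1},\ldots,Q_\tau)$. Such a representation is unique. The intermediate positions are proportional to its partial sums, so they are determined as elements of $Y$.
\end{proof}

Combining (\ref{eq:S}), (\ref{eq:Zlow}) and Claim~\ref{cl:walk}, we get
\[
D\leq2\log d+3+\frac{3L+6}{d}\log K.
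\]
By (\ref{eq:K}), $\log K\leq L+2D$. As $L\leq d^{1/3}$, it follows that $D\leq3\log d$ for large $d$.
\end{proof}

\begin{theorem}\label{thm:pass}
Let $10\log w_i\leq\kappa\leq\ell$, and suppose that some random map is $\kappa$-spread on group $i$. Then $\kappa\leq\log q+11\log w_i$. If $i<s$, there is also a pair that is $(\kappa-10\log w_i)$-rich for group $i+1$.
\end{theorem}

\begin{proof}
Let $\pi$ be the map, and put $w=w_i$, $d=w+a$, $t=w^4$ and $m=w^9$.

\textit{\textbf{Making the samples independent:}} Write $u_j=c_\pi(x_j)$ and $\eta_p=\Ent(u_{p+1}\mid u_1,\ldots,u_p)$. For $0\leq p\leq w^{42}$ these numbers are nonincreasing and lie in $[\kappa,w^2]$. So some $p\leq w^{42}-m$ has $\eta_p-\eta_{p+m}\leq w^{-31}$. Given $u_1,\ldots,u_p$, let $\mu$ be the law of $u_{p+1}$, and let $\nu$ be the law of $(u_{p+1},\ldots,u_{p+m})$. Their relative entropy satisfies
\[
\E\,\mathrm{KL}(\nu\,\|\,\mu^{m})=m\eta_p-\sum_{j=0}^{m-1}\eta_{p+j}\leq w^{-22}.
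\]
Since $\E\,\Ent(\mu)\geq\kappa$ and $\Ent(\mu)\leq w^2$, we have $\Ent(\mu)\geq\kappa-1$ with probability at least $w^{-2}$. So some value of $(u_1,\ldots,u_p)$ gives both $\Ent(\mu)\geq\kappa-1$ and $\mathrm{KL}(\nu\,\|\,\mu^m)\leq w^{-20}$. We condition on this value. By Pinsker's inequality, $\nu$ is within $w^{-10}$ of $\mu^m$ in total variation. The labels $x_{p+1},\ldots,x_{p+m}$ remain uniform and independent.

\textit{\textbf{Making the samples uniform:}} Put $\iota(u)=\lceil\log(1/\mu(u))\rceil$. Under $\mu$ its mean is at least $\kappa-1$. The values above $2w^2$ contribute at most $1$ to this mean, because there are at most $2^{w^2}$ vectors. Hence $\kappa-3\leq\iota(u)\leq2w^2$ with probability at least $1/(2w^2)$. So there is $e\geq\kappa-3$ such that $Y=\{u:\iota(u)=e\}$ has $\mu(Y)\geq1/(5w^4)$. With $K=|Y|$ this gives
\begin{equation}\label{eq:Y}
K2^{-e}\geq\frac1{10w^4},\qquad\log K\geq\kappa-5\log w.
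\end{equation}
Go through the $m$ samples. Reject those outside $Y$, and accept a sample $u\in Y$ with probability $2^{-e}/\mu(u)$. Under $\mu^m$ the accepted samples would be independent and uniform on $Y$. By (\ref{eq:Y}) and the Chernoff bound, there would be at least $t$ of them except with probability $w^{-10}$.

In the actual experiment, condition on the event that at least $t$ samples are accepted and all $m$ labels are distinct. By (\ref{eq:size}), this event fails with probability at most $2w^{-10}+m^2/N\leq3w^{-10}$. From now on $\pi$ has the conditioned law. Let $y_1,\ldots,y_t$ be the first $t$ accepted labels, in a uniformly random order, and put $b_j=c_\pi(y_j)$. The sequence $(b_1,\ldots,b_t)$ is exchangeable given $\pi$, and its law is within $w^{-9}$ of the uniform law on $Y^t$. By (F1) it is always an arc.

Together with (F3), this shows that $Y$ satisfies the hypothesis of Lemma~\ref{lem:span}. By that lemma and (\ref{eq:Y}), $\kappa\leq\log q+11\log w$.

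\textit{\textbf{Erasing the samples:}} Now let $i<s$, $w'=w_{i+1}$ and $J=d-w'$. Put $E=\{y_1,\ldots,y_J\}$ and $F=\spn(b_1,\ldots,b_J)$. Let $\rho:\F_q^w\to\F_q^{w'}$ have kernel $\pi U_i(E)$, and choose it as a function of this kernel. By (F2), both $\pi$ and $\rho\pi$ are $(i+1)$-admissible.

Fix $T$ with $|T|\leq\ell w$, and let $O=(\pi v_{i+1,x})_{x\in T}$. Then $\Ent(O)\leq\ell^2w^2\leq w^3$. Closeness to the uniform law and Fano's inequality give $\Ent(b_1,\ldots,b_t)\geq t\log K-2$. So $\Ent(b_1,\ldots,b_t\mid O)\geq t(\log K-1)$, and by exchangeability
\[
\Ent(b_1,\ldots,b_J\mid O)\geq J(\log K-1).
\]
Since $F\subseteq\spn(b_1,\ldots,b_{d-1})$, Lemma~\ref{lem:span} and closeness to the uniform law give
\[
\Ent(b_1,\ldots,b_J\mid F)\leq J\,\E\log|Y\cap F|\leq J(3\log d+1).
\]
Finally, $F$ projects onto $\F_q^a$. By (F2) it therefore equals $\{(\xi,v):\rho v=\theta\xi\}$ for some linear map $\theta:\F_q^a\to\F_q^{w'}$, so $\Ent(F\mid\rho)\leq2w'\ell$. These three estimates and (\ref{eq:Y}) yield
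\[
\Ent(\rho\mid O)\geq J(\log K-3\log d-2)-2w'\ell\geq(w-w')(\kappa-9\log w)-2w'\ell\geq w(\kappa-10\log w).
\]
The last step uses $\kappa\leq\ell$ and $3w'\ell\leq w$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\pi$ and $E_0$ from Lemma~\ref{lem:start} with $w=w_1$, which is allowed by (\ref{eq:size}). Let $E$ be a uniform subset of $[N]\setminus E_0$ of size $w_1-w_2$, and let $\rho:\F_q^{w_1}\to\F_q^{w_2}$ have kernel $\pi U_1(E_0\cup E)$. Both $\pi$ and $\rho\pi$ are $2$-admissible.

The kernel of $\rho$ is the sum of the one-dimensional spaces $\pi U_1(E_0\cup\{x\})$ over $x\in E$, and any $w_1$ such spaces are independent. So $\rho$ determines $E$, and
\[
\Ent(\rho)\geq(w_1-w_2)\log\frac{r}{2w_1}\geq w_1(\log r-2\log w_1).
\]
As $\pi$ is not random, the pair $(\pi,\rho)$ is $(\log r-2\log w_1)$-rich for group $2$.

Apply Theorems~\ref{thm:gain} and~\ref{thm:pass} in turn for $i=2,\ldots,s$. Each group adds $\frac a2\log r$ to $\kappa$. All the losses together, including the one in the final inequality, are at most
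\[
2\log w_1+13\sum_{i=2}^s\log w_i\leq3\log w_1.
\]
So every value of $\kappa$ that occurs lies between $\log r-3\log w_1\geq27\log w_1$ and $s\log r\leq\ell$, as the two theorems require. For $i=s$, Theorem~\ref{thm:pass} gives
\[
\log q\geq\Big(1+\frac{a(s-1)}2\Big)\log r-3\log w_1.
\]
The coefficient of $\log r$ is $(s+1)/2$ for $a=1$ and $s$ for $a=2$. Since $w_1^3\leq\Lambda$, the theorem follows.
\end{proof}

\end{document}
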